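# Crosscap numbers and the Jones polynomial of adequate links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalfagianni and Lee bounded the crosscap number of a prime alternating link, above and below, by the second and penultimate coefficients of its Jones polynomial. We prove two-sided linear bounds for every non-split adequate link, with an additive correction linear in the Turaev genus. Some such correction is necessary. For alternating links we replace their lower bound by the best possible one in terms of these two coefficients, which is up to three times as large.

## 1. Introduction

Spanning surfaces are compact and connected. The *crosscap number* $C(K)$ of a $k$-component link $K\subset S^3$ is the minimum of
$$2-\chi(S)-k=b_1(S)+1-k$$
over non-orientable spanning surfaces $S$. Let $\beta_K,\beta'_K$ be the second and penultimate coefficients of the Jones polynomial, let $s_K$ be its span, and put $T_K=|\beta_K|+|\beta'_K|$.

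### Previous results

Kalfagianni and Lee [KL] proved that a non-split, prime, alternating link other than a $(2,p)$ torus link satisfies
$$\lceil T_K/3\rceil+2-k\le C(K)\le T_K+2-k. \tag{1}$$
They asked for which links the Jones polynomial coarsely determines $C(K)$.

The crosscap number of an alternating link can be found by minimizing over states [AK]. For one or two components there are also formulas using sequences of splices [IT, Ki1, IK]. To my knowledge, (1) has remained the best estimate in terms of $\beta_K$ and $\beta'_K$.

Beyond alternating links, bounds of this kind were known for two special families of adequate links.

* For adequate twist-reduced diagrams with at least two twist regions, each with at least six crossings, $\lceil T_K/6\rceil+2-k\le C(K)\le 3T_K-k-1$ [KL].
* For Conway sums of two non-splittable, twist-reduced, strongly alternating tangles, McConkey [Mc] proved $\lceil T_K/6\rceil-k\le C(K)\le 2T_K+k+8$.

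McConkey also showed that neither linear bound extends to all links.

### New results

Our main theorem has no hypothesis on primeness, twist regions or tangle decompositions.

**Theorem 1.** *Let $K$ be a $k$-component link with a connected adequate diagram with $c\ge1$ crossings, and put $g=c-s_K$. If $K$ does not bound a Möbius band, then*
$$\left\lceil \frac{T_K-2g}{6}\right\rceil+2-k\;\le\; C(K)\;\le\; T_K+4g+1 .$$
*If $K$ bounds a Möbius band, then $C(K)=1$ and $T_K-2g\le2$.*

The number $g$ is the Turaev genus of $K$ [Ab], and it vanishes exactly for alternating links. So $T_K$ coarsely determines the crosscap number in every family of adequate knots of bounded Turaev genus.

McConkey's Conway sums have $g\le1$. For them we get $(T_K-4)/6+2-k\le C(K)\le T_K+5$, which improves both of his bounds. The upper bound has a finer form, Proposition 10, which reduces to the upper bound of (1) for the links considered there. The lower bound is false without a term in $g$, even for knots (Section 8).

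A lower bound survives when the diagram is adequate on one side only.

**Theorem 2.** *Let $K$ have a connected $A$-adequate diagram $D$, with Turaev surface of genus $g(D)$. Let $b_A$ be the absolute value of the second Jones coefficient, counted from the end given by the all-$A$ state. If $K$ does not bound a Möbius band, then*
$$C(K)\ge\left\lceil\frac{b_A-2g(D)-1}{4}\right\rceil+2-k .$$

When $g=0$ we find the optimal lower bound. For integers $M\ge m\ge0$, put $T=M+m$ and
$$\mu(M,m)=\max\Big\{\lceil T/3\rceil,\ \ \min\{M-1,\,M-m+2\},\ \ \min\{m-1,\,\lceil T/3\rceil+1\}\Big\}.$$

**Theorem 3.** *Let $K$ be a non-split alternating link, not necessarily prime, with $T_K\ge2$. Let $M$ and $m$ be the larger and the smaller of $|\beta_K|,|\beta'_K|$. Then*
$$C(K)\ge\mu(M,m)+2-k.$$
*For every pair $M\ge m\ge1$, equality holds for some such link.*

Every link in (1) has $T_K\ge2$, so Theorem 3 contains the lower bound of (1). The gain approaches a factor of three, even for prime knots. An alternating pretzel knot with $n\ge3$ columns, each of at least three crossings, has $(M,m)=(n-1,1)$. Here (1) gives $C\ge\lceil n/3\rceil+1$, while Theorem 3 gives $C\ge n-1$.

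I do not know whether $1/6$ in Theorem 1 can be raised to $1/3$ when $g>0$. Theorem 1 also does not imply the six-crossing result of [KL], where $g$ may be large.

The lower bound in (1) relies on the fact that state surfaces of an alternating diagram realize the maximal Euler characteristic. That fact is not available for adequate diagrams. Instead we intersect an arbitrary spanning surface with the two extreme state surfaces. The main step is a homological bound on the number of parallel arcs of intersection (Proposition 8).

## 2. Notation and standard facts

All homology has coefficients in $\mathbb F_2$. Let $D$ be a connected diagram with $c\ge1$ crossings. We identify sets of crossings with vectors in $\mathbb F_2^c$.

A state gives a *state surface*: cap the state circles with disjoint disks below the projection sphere, and add a half-twisted band at each crossing. If there are $v$ circles, this surface has $b_1=c-v+1$.

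Let $S_A$ be the all-$A$ state surface. Its spine $G_A$ has a vertex for each of the $v_A$ state circles and an edge for each crossing. Thus $H_1(S_A)$ is the cycle space $Z_A\subset\mathbb F_2^c$ of $G_A$. The diagram is *$A$-adequate* if $G_A$ has no loops.

In that case, an *$A$-class* is a maximal set of edges of $G_A$ with the same endpoints. Let $n_A$ be the number of $A$-classes, and put
$$b_A=n_A-v_A+1,\qquad W_A=\{x\in\mathbb F_2^c: x\text{ meets every $A$-class evenly}\}.$$
The space $W_A\subset Z_A$ is spanned by the cycles of length two, and $\dim W_A=c-n_A$. We use the same notation for $B$. *Adequate* means both $A$- and $B$-adequate.

We use the following facts.

**(F1)** Attaching a disk to the 4-valent graph $D$ along every all-$A$ circle and every all-$B$ circle gives a closed orientable surface $\Sigma$, the Turaev surface. Its genus satisfies $2g(D)=c+2-v_A-v_B$, and $G_A,G_B$ are dual graphs on it. If $D$ is adequate, then $s_K=c-g(D)$ [DFKLS, LT].

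**(F2)** If $D$ is $A$-adequate, the second Jones coefficient from the all-$A$ end has absolute value $b_A$ ([St]; see also [DL, §2]). Hence an adequate diagram satisfies
$$T_K=b_A+b_B=n_A+n_B-c+2g. \tag{2}$$

**(F3)** Let $\operatorname{sl}(S)$ be the sum of the framings that a spanning surface $S$ induces on the components of $K$. Then $|\operatorname{sl}(S_A)-\operatorname{sl}(S_B)|=2c$. Indeed, each band changes the total blackboard framing by $\pm1$, with the sign determined by its smoothing.

**(F4)** Any two spanning surfaces of a link satisfy $\frac12|\operatorname{sl}(S)-\operatorname{sl}(S')|\le b_1(S)+b_1(S')$. This follows from the Gordon–Litherland signature formula [GL].

**(F5)** If $D$ is alternating, then for every spanning surface $S$ some state surface of $D$ has first Betti number at most $b_1(S)$ [AK, Theorem 5.3].

## 3. Short disks in the complement of a state surface

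Let $F$ span $K$, and let $X=X(F)$ be $S^3$ cut open along $F$. Then $K\subset\partial X$, and $\partial X\setminus K$ double covers the interior of $F$. Equivalently, $X$ is the exterior of an $I$-bundle $N(F)$ over $F$.

A *cap* is a map $f:(D^2,S^1)\to(X,\partial X)$, not necessarily an embedding, whose boundary $\partial f$ is transverse to $K$. Its *length* $\ell(f)$ is the number of points of $S^1$ sent to $K$. Its *class* $[f]\in H_1(F)$ is the class of the image of $\partial f$ in $F$.

Fix a subspace $W\subset H_1(F)$. A cap is *bad* if one of the following holds:

* $\ell(f)=0$ and $\partial f$ is not null-homotopic in $\partial X\setminus K$;
* $\ell(f)=1$;
* $\ell(f)=2$ and $[f]\notin W$.

The pair $(F,W)$ is *tight* if it has no bad cap.

**Proposition 4.** *If $D$ is connected and $A$-adequate, then $(S_A,W_A)$ is tight.*

For lengths 0 and 1 this amounts to Ozawa's theorem that $S_A$ is essential [Oz]. The length 2 statement is related to the study of product disks in [La, FKP]. We give a direct proof. Lemma 6 adapts an argument of Lackenby [La], and the count in Lemma 7 is that of Ozawa [Oz] and Kindred [Ki2].

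### Minimal bad caps

Suppose $X=X^1\cup X^2$, where $E=X^1\cap X^2$ is a union of disjoint properly embedded disks. Suppose the boundary of each disk meets $K$, and does so transversally. Call the components of $\partial E\setminus K$ *sides*.

If a bad cap exists, choose one in general position that sends the fewest points of $S^1$ to $\partial E$. Remove the circles of $f^{-1}(E)$ by mapping the disks they bound into $E$ and pushing off. We call the result a *minimal* bad cap. Now $f^{-1}(E)$ consists of arcs, called *chords*, which cut $D^2$ into *pieces*.

**Lemma 5.** *A minimal bad cap has the following properties.*

(a) *No chord has both ends on the same side.*

(b) *No arc of $S^1$ between consecutive chord ends maps to a path in $\partial X\setminus K$ that is homotopic there, rel endpoints, into a side.*

(c) *If $\ell(f)=2$, no chord separating the two points sent to $K$ has its ends on consecutive sides.*

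*Proof.* If (b) fails, homotope the path into the side and slightly beyond. This gives a bad cap with two fewer points on $\partial E$.

If (a) or (c) fails, the image of the chord is homotopic in $E$ to a path $\delta\subset\partial E$. This path misses $K$ in case (a) and crosses it once in case (c). Cut $D^2$ along the chord, apply the homotopy to both halves, and push both copies of $\delta$ off $\partial E$. We obtain caps $f',f''$, each with fewer points on $\partial E$, such that $[f]=[f']+[f'']$.

In case (c), both have length two. In case (a), their lengths add up to $\ell(f)$; and if $\ell(f)=0$, then $\partial f$ is homotopic in $\partial X\setminus K$ to a product of $\partial f'$ and $\partial f''$. In every case one of $f',f''$ is bad, contradicting minimality. ∎

### Checkerboard surfaces

**Lemma 6.** *Let $F$ be a checkerboard surface of an alternating diagram. Suppose its spine $G$ is a connected plane graph without loops or cut vertices. If $W$ is spanned by the cycles of length two in $G$, then $(F,W)$ is tight.*

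*Proof.* If $G$ is a single edge, then $F$ is a disk and the claim is clear. Otherwise every face of $G$ is bounded by a cycle.

Take $N(F)$ to be a regular neighborhood of $G$, symmetric about the projection sphere. That sphere meets $X$ in one disk $E_R$ for each face $R$ of $G$. The union $E$ of these disks cuts $X$ into two balls $X^\pm$.

The link crosses the upper half of $\partial N(F)$ in one arc over each edge of $G$. These arcs cut the upper half into disks $v^+$, one for each vertex $v$. Likewise the lower half is cut into disks $v^-$.

Let $v_1,\dots,v_n$ be the vertices of $R$ in cyclic order. The link crosses $\partial E_R$ once at each corner, so $E_R$ has one side $s_i$ for each edge $v_iv_{i+1}$. Since the diagram alternates, we may choose the direction of the cyclic order so that
$$s_i\text{ borders } v_i^+\text{ and }v_{i+1}^-\quad\text{for all }i. \tag{3}$$

Suppose $f$ is a minimal bad cap. The boundary of a piece moves between vertex disks by *steps*. An edge step crosses $K$ and joins the endpoints of an edge. A face step follows a chord and joins two vertices of a face. Every step joins distinct vertices, by (3), Lemma 5(a) and the absence of loops. So no piece has exactly one step.

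If there are no chords, then either $\partial f$ lies in one vertex disk, or it consists of two edge steps between the same two vertices. In neither case is $f$ bad.

So there are chords. There are at least two outermost pieces, and each contains an edge step. Hence $\ell(f)=2$, and there are exactly two outermost pieces. Every chord separates them, and every piece has exactly two steps.

Let $\Delta$ be an outermost piece. By symmetry, assume it maps to $X^+$. Its chord joins sides $s_i,s_j$ of some $E_R$. By Lemma 5 these sides are distinct and not consecutive, so $v_i,v_{i+1},v_j,v_{j+1}$ are distinct.

The other step of $\Delta$ is along an edge from $v_i$ to $v_j$. This edge and an arc through $R$ form a Jordan curve separating $v_{i+1}$ from $v_{j+1}$. Therefore no edge, and no face other than $R$, is incident to both $v_{i+1}$ and $v_{j+1}$.

The piece $\Delta'$ adjacent to $\Delta$ maps to $X^-$. By (3), both its steps join $v_{i+1}$ to $v_{j+1}$. Its second step must therefore be another chord in $E_R$, with an end on $s_i$. Thus $\partial f$ contains a path in the disk $v_{i+1}^-$ from $s_i$ back to $s_i$. This contradicts Lemma 5(b). ∎

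### Murasugi sums

Let a sphere $\Theta$ bound balls $B_1,B_2$. The surface $F$ is a *Murasugi sum* of the surfaces $F_i=F\cap B_i$ if $F\cap\Theta$ is a $2n$-gon $U$, $n\ge1$, whose sides lie alternately in $\partial F_1$ and $\partial F_2$. In that case $H_1(F)=H_1(F_1)\oplus H_1(F_2)$.

**Lemma 7.** *If $(F_1,W_1)$ and $(F_2,W_2)$ are tight, then so is $(F,W_1\oplus W_2)$.*

*Proof.* The disk $E=\Theta\cap X$ cuts $X$ into the parts $X^i=X\cap B_i$. Say that a side of $E$ has *type $i$* if it runs beside a side of $U$ lying in $\partial F_i$. The complement of $X^i$ is a regular neighborhood of $F_i$, and this identifies $(X(F_i),\partial F_i)$ with $(X^i,K_i)$, where
$$K_i=(K\cap X^i)\cup(\text{sides of type }i).$$

Suppose $f$ is a minimal bad cap, with $q$ chords. Its pieces $f_0,\dots,f_q$ are caps for $F_1$ or $F_2$. Each chord end adds one to the length of exactly one of the two adjacent pieces. Hence
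$$\sum_j\ell(f_j)=\ell(f)+2q,\qquad \sum_j[f_j]=[f]. \tag{4}$$

We claim that no piece has length zero. Suppose one does, say in $X^1$. Its boundary is null-homotopic in the surface $Y=\partial X^1\setminus K_1$, so it lifts to a loop in the universal cover of $Y$. The sides of type 2 are disjoint properly embedded arcs in $Y$. Their lifts cut the cover into simply connected regions, whose adjacency graph is a tree.

If $q=0$, the lifted loop stays in one region. Then $\partial f$ is null-homotopic in $\partial X\setminus K$, so $f$ is not bad.

If $q>0$, the loop determines a nonconstant closed walk in the tree, and this walk backtracks. So some subpath between consecutive chord ends returns to the same side, and is homotopic into that side within its region. If this subpath is a chord, it contradicts Lemma 5(a). Otherwise it contradicts Lemma 5(b). This proves the claim.

No piece has length one, by hypothesis. So (4) gives $\ell(f)+2q\ge2(q+1)$. It follows that $\ell(f)=2$ and that every piece has length two. By (4) again, $[f]\in W_1\oplus W_2$, a contradiction. ∎

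*Proof of Proposition 4.* We use the standard decomposition of a state surface [Oz] and induct on $c$.

Suppose a state circle has bands on both sides. Its state disk, together with the reflection of that disk in the projection sphere, forms a sphere. This sphere exhibits $S_A$ as a Murasugi sum of the all-$A$ surfaces of two smaller connected $A$-adequate diagrams.

Otherwise the state disks can be pushed into the projection sphere, and $S_A$ is a checkerboard surface of an alternating diagram. If $G_A$ has a cut vertex, then $S_A$ is a boundary connected sum, which is a Murasugi sum along a bigon. If not, Lemma 6 applies.

In both decompositions, $G_A$ is the union of the two smaller graphs along one vertex. So $W_A$ is the direct sum of the two corresponding spaces, and Lemma 7 completes the induction. ∎

## 4. A slope inequality

The following proposition replaces the term $b_1(F)$ in (F4) by $\dim W$. The surface $S$ need not be essential.

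**Proposition 8.** *Let $(F,W)$ be tight, and let $S$ be any spanning surface of the same link with $\chi(S)\le0$. Then*
$$\tfrac12|\operatorname{sl}(S)-\operatorname{sl}(F)|\le\dim W+\max\{1,-3\chi(S)\}.$$

*Proof.* **Step 1: position.** Near each component $K_i$ of $K$, choose positively oriented coordinates $(t,r,\theta)$ in which $F=\{\theta=0\}$. Here $t\in\mathbb R/2\pi\mathbb Z$ runs along $K_i$, and $(r,\theta)$ are polar coordinates on a meridian disk.

Let $d_i$ be the framing of $S$ in these coordinates. Isotope $S$ so that near $K_i$ it is $\{\theta=d_it\}$ if $d_i\neq0$, and $\{\theta=\pi\}$ if $d_i=0$. Make the interiors of $S$ and $F$ transverse.

Then $S\cap F$ consists of $K$, some circles, and $a$ arcs. The arcs have $|d_i|$ endpoints on $K_i$, and we give these endpoints the sign of $d_i$. Call an arc *coherent* if its endpoints have the same sign, and *mixed* otherwise. If $a_0$ arcs are mixed, then
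$$\tfrac12|\operatorname{sl}(S)-\operatorname{sl}(F)|=\tfrac12\Big|\sum_i d_i\Big|\le a-a_0. \tag{5}$$

The endpoints cut $K$ into *segments*. Cut $S$ along the arcs, but not along the circles, and call the resulting components *$S$-faces*. Define *$F$-faces* in the same way. For an $S$-face $R$, let $\ell(R)$ be the number of arcs on its boundary, counted with multiplicity. A *bigon* is an $S$-face that is a disk with $\ell(R)=2$.

**Step 2: disk faces give caps.** Let $R$ be an $S$-face that is a disk. Since $S$ is not a disk, $\ell(R)\ge1$. The boundary of $R$ is a loop in $F$.

An innermost circle of $R\cap F$ bounds a cap of length zero, so it is null-homotopic in the interior of $F$. Replace the inner disk by this null-homotopy and push it off $F$. This is possible because the normal bundle of $F$ pulls back trivially to a disk. Repeating, we obtain a singular disk that agrees with $R$ near the boundary and whose interior misses $F$.

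Lift this disk to $X(F)$. Along a segment of $K$, the coordinate $\theta$ on $S$ makes one full turn. So the two adjacent arcs leave $K$ on opposite sides of $K$ in $\partial X(F)$. After a small homotopy we have a cap of length $\ell(R)$ and class $[\partial R]$.

By tightness, every disk face has $\ell(R)\ge2$, and every bigon has $[\partial R]\in W$.

**Step 3: a parity rule** (compare [Ho]). Let $\alpha$ be an arc with endpoints $p,q$. Let $p^\pm,q^\pm$ be the four adjacent ends of segments, labelled by the direction of $t$. The two sides of $\alpha$ in $F$ match $\{p^+,p^-\}$ with $\{q^+,q^-\}$. So do its two sides in $S$. We claim that these matchings differ when $\alpha$ is coherent.

Choose vector fields $u,w$ along the interior of $\alpha$, transverse to $\alpha$ and tangent to $F,S$ respectively. Near an endpoint on $K_i$ we may take
$$u=\epsilon_F\,\partial_t,\qquad w=\epsilon_S(\partial_t+d_i\partial_\theta),\qquad \epsilon_F,\epsilon_S\in\{\pm1\}.$$
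The tangent $\alpha'$ is $\partial_r$ near $p$ and $-\partial_r$ near $q$. The frame $(\alpha',u,w)$ has constant orientation. Therefore $\epsilon_F\epsilon_S\operatorname{sign}(d_i)$ takes opposite values at $p$ and $q$. For a coherent arc this means that $\epsilon_F\epsilon_S$ changes sign, which proves the claim.

**Step 4: bigons are almost independent.** Let $\mathcal B$ be the set of bigons, and consider the linear map
$$\mathbb F_2^{\mathcal B}\to W,\qquad R\mapsto[\partial R].$$
Let $\mathcal R\subset\mathcal B$ lie in its kernel. The cycle $\sum_{R\in\mathcal R}\partial R$ is supported on $K$ and the arcs, and it bounds in $F$. So it is the boundary of a set $\mathcal R'$ of $F$-faces.

Call a segment *marked* if it occurs in this cycle. A segment is marked exactly when its $S$-face is in $\mathcal R$, and also exactly when its $F$-face is in $\mathcal R'$. Hence both matchings at each arc preserve marking. By Step 3, the four segment ends at a coherent arc are all marked or all unmarked. So $\mathcal R$ contains both or neither of the $S$-faces beside a coherent arc.

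Form the graph whose vertices are the $S$-faces and whose edges are the coherent arcs. We have shown that $\mathcal R$ is a union of components of this graph that consist entirely of bigons. Each such component is a path or a cycle.

A path uses two of the $2a_0$ sides of mixed arcs, so there are at most $a_0$ paths. A cycle fills the connected surface $S$, and then $\chi(S)=0$. Put $\delta=1$ if $\chi(S)=0$, and $\delta=0$ otherwise. The kernel has dimension at most $a_0+\delta$, so
$$|\mathcal B|\le\dim W+a_0+\delta. \tag{6}$$

**Step 5: Euler characteristic.** By Step 2, every $S$-face other than a bigon satisfies $3\chi(R)\le\ell(R)$. A bigon satisfies $3\chi(R)=\ell(R)+1$. Summing over the faces gives
$$3(\chi(S)+a)\le2a+|\mathcal B|.$$
With (6), this yields $a-a_0\le\dim W-3\chi(S)+\delta$. Now apply (5). ∎

## 5. The lower bounds in Theorems 1 and 2

Let $S$ realize $C(K)$. Then $-\chi(S)=C(K)+k-2\ge0$, with equality only if $S$ is a Möbius band.

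Suppose $D$ is adequate. By Proposition 4 and its mirror image, $(S_A,W_A)$ and $(S_B,W_B)$ are tight. Proposition 8, (F3) and the triangle inequality give
$$c\le(c-n_A)+(c-n_B)+2\max\{1,-3\chi(S)\}.$$
By (2), this says
$$T_K-2g\le\max\{2,-6\chi(S)\}.$$
This proves the lower bound and the last assertion of Theorem 1.

For Theorem 2, use Proposition 8 for $S_A$ and (F4) for $S_B$:
$$c\le\big(c-n_A-3\chi(S)\big)+\big(1-\chi(S)\big)+(c-v_B+1).$$
Hence $-4\chi(S)\ge n_A+v_B-c-2=b_A-2g(D)-1$, as required. ∎

## 6. The upper bound in Theorem 1

Let $D$ be adequate. The embeddings of $G_A$ and $G_B$ in the Turaev surface give maps
$$h_A:Z_A\to H_1(\Sigma),\qquad h_B:Z_B\to H_1(\Sigma).$$
Since the graphs are dual, the intersection number of $h_A(x)$ and $h_B(y)$ is the dot product $x\cdot y$. Put
$$\mathcal L=\{(x,y)\in Z_A\oplus Z_B: h_A(x)=h_B(y)\}.$$
For a set $P$ of crossings, let $\sigma_P$ be the state that uses the $B$-smoothing on $P$ and the $A$-smoothing elsewhere. Let $v(P)$ be its number of circles.

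**Lemma 9.**

(a) $v(P)-1\ge\dim\{(x,y)\in\mathcal L: x\subset P,\ y\cap P=\emptyset\}$.

(b) $k-1\ge\dim\{x:(x,x)\in\mathcal L\}$.

*Proof.* The graph $G_A\cup G_B$ cuts $\Sigma$ into quadrilaterals, one for each edge of $D$. If $(x,y)\in\mathcal L$, then the sum of the two cycles bounds a union of quadrilaterals. This defines a function $\psi$ from the edges of $D$ to $\mathbb F_2$, unique up to adding a constant. The map $(x,y)\mapsto\psi$, with $\psi$ taken modulo constants, is linear and injective.

At a crossing $e$, the values of $\psi$ on two half-edges joined by the $A$-smoothing differ by $x_e$. On two half-edges joined by the $B$-smoothing they differ by $y_e$. On opposite half-edges they differ by $x_e+y_e$.

In case (a), $\psi$ is therefore constant on each circle of $\sigma_P$. In case (b), it is constant on each component of $K$. ∎

**Proposition 10.** *Put $z=\dim(W_A\cap W_B)$. Then*
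$$C(K)\le T_K+2g+z+2-k\qquad\text{and}\qquad z\le2g+k-1.$$

*Proof.* The kernel of $h_A+h_B$ on $W_A\cap W_B$ has dimension at least $z-2g$. So Lemma 9(b) gives the second inequality.

Let $\Lambda$ be the bipartite multigraph whose vertices are the $A$-classes and the $B$-classes. It has one edge for each crossing, joining the two classes of that crossing. Its cycle space is $W_A\cap W_B$, so $b_1(\Lambda)=z$. Let $N$ be its $n_A\times n_B$ biadjacency matrix modulo 2, and let $\nu$ be the size of a maximum matching.

*The rank of $N$ is at most $T_K$.* The vectors orthogonal to $W_B$ are exactly the unions of $B$-classes. Hence $W_A\cap W_B^\perp\cong\ker N$. The kernel of $h_A$ on $W_A$ lies in $W_A\cap W_B^\perp$, so
$$n_B-\operatorname{rank}N\ge c-n_A-2g.$$
By (2), $\operatorname{rank}N\le T_K$.

*We have $\nu\le T_K+z$.* Extend a maximum matching to a maximal spanning forest of $\Lambda$, and delete the other $z$ edges. This changes the rank by at most $z$. A forest has at most one perfect matching, so the new matrix has a nonsingular $\nu\times\nu$ submatrix on the matched vertices. Thus $\nu\le\operatorname{rank}N+z$.

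*Choice of a state.* By König's theorem, all crossings are covered by some $\nu_A$ $A$-classes and $\nu_B$ $B$-classes, where $\nu_A+\nu_B=\nu$. Let $P$ be the union of these $A$-classes.

The elements of $W_A$ contained in $P$ form a space of dimension $|P|-\nu_A$. The elements of $W_B$ disjoint from $P$ form a space of dimension at least $c-|P|-\nu_B$. The equation $h_A(x)=h_B(y)$ imposes at most $2g$ linear conditions. By Lemma 9(a),
$$v(P)-1\ge c-\nu-2g.$$

The surface of $\sigma_P$ therefore has $b_1\le\nu+2g\le T_K+z+2g$. Adding a crosscap makes it non-orientable and raises $b_1$ by one. This gives the first inequality. ∎

Together the two inequalities give $C(K)\le T_K+4g+1$. This completes the proof of Theorem 1.

For a reduced prime alternating diagram we have $g=0$, so $W_A\perp W_B$. Suppose a crossing lies in a cycle of length two in both graphs. Orthogonality forces these cycles to coincide. They then form a block of $G_A$, so $K$ is the Hopf link. In every other case $z=0$, and Proposition 10 is exactly the upper bound in (1).

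## 7. Alternating links: proof of Theorem 3

Take a reduced alternating diagram. Then $G_A$ and $G_B$ are dual plane graphs without loops. After mirroring, assume $b_A=M$ and $b_B=m$.

Let $r_A,r_B$ be the rank functions of these graphs; the rank of an edge set is the size of a largest forest in it. For a set $P$ of crossings with complement $Q$, put $x=r_A(P)$ and $y=r_B(Q)$. Planar duality gives
$$v_A-1=|Q|+x-y,\qquad v_B-1=|P|+y-x. \tag{7}$$

The circles of $\sigma_P$ bound a planar neighborhood of the spanning subgraph of $G_A$ with edge set $P$. So $v(P)=(v_A-x)+(|P|-x)$. By (7), the surface of $\sigma_P$ has $b_1=x+y$.

Choose $P$ to minimize $x+y$, and subject to that, to minimize $|P|$. By (F5),
$$n:=C(K)+k-1\ge x+y.$$

Define $\phi(0)=\phi(1)=0$ and $\phi(j)=2j-3$ for $j\ge2$. This function is nondecreasing and superadditive. By Euler's formula, a simple planar graph of rank $j$ has at most $j+\phi(j)$ edges. Hence $n_A\le x+\phi(x)+|Q|$, and symmetrically $n_B\le y+\phi(y)+|P|$. By (7),
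$$M\le y+\phi(x),\qquad m\le x+\phi(y). \tag{8}$$

We also claim that
$$m\ge x. \tag{9}$$
No crossing of $P$ shares a $B$-class with a crossing of $Q$, since moving it to $Q$ would increase neither $x$ nor $y$. Nor do two crossings of $P$ share a $B$-class. Such a pair is an edge cut of $G_A$, so moving both to $Q$ would lower $x$ by at least one and raise $y$ by at most one. Thus $n_B\ge y+|P|$, and (7) gives (9).

We now obtain the three terms of $\mu$.

1. By (8), $T_K\le n+\phi(n)$. Since $T_K\ge2$, this forces $n\ge2$ and $T_K\le3(n-1)$.
2. If $x\le1$, then $M\le n$ by (8). If $x\ge2$, then (8) and (9) give $M-m\le x+y-3\le n-3$. So $n-1\ge\min\{M-1,M-m+2\}$.
3. If $x\le1$ or $y\le1$, then $m\le n$ by (8). Otherwise $T_K\le3n-6$. So $n-1\ge\min\{m-1,\lceil T_K/3\rceil+1\}$.

Hence $n-1\ge\mu(M,m)$, which is the asserted inequality.

**Sharpness.** Say that $(i,j;n)$ is *realizable* if some non-split alternating link has $(b_A,b_B)=(i,j)$ and a non-orientable spanning surface with $b_1=n$. Mirroring exchanges $i$ and $j$. Realizable triples add under connected sum. A trefoil realizes $(1,0;1)$.

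For $r\ge2$ and $1\le j\le2r-3$, the triple $(j,r;r)$ is realizable. Take a simple 2-connected plane graph with $r+1$ vertices and $r+j$ edges, obtained by adding chords inside and outside a cycle. Triple one edge and double all the others, and use the result as $G_A$. Then $b_A=j$. The dual $G_B$ is simple, has first Betti number $r$, and contains an odd cycle. So $b_B=r$, and $S_B$ is the required surface.

Given $M\ge m\ge1$, it suffices to realize $(M,m;n)$ for some $n\le\mu(M,m)+1$.

* For $(M,m)=(1,1)$, use $(1,0;1)+(0,1;1)$. For $(2,2)$, use $(1,2;2)+(1,0;1)$.
* For all other pairs with $m\le2$, we have $m\le2M-3$. Use $(M,m;M)$.
* If $m\ge3$ and $M\ge2m-3$, add $M-2m+3$ copies of $(1,0;1)$ to $(2m-3,m;m)$. This gives $n=M-m+3$.
* Suppose $M<2m-3$, and put $n_0=\lceil(M+m)/3\rceil+2$. If $m\le n_0$, use $(M,m;m)$. Otherwise put $x=M-n_0+3$ and $y=n_0-x$. Then $x\ge4$ and $y\ge m-n_0+3\ge4$, so $1\le m-x\le2y-3$. Use
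$$(2x-3,x;x)+(y,m-x;y)=(M,m;n_0).$$

This proves Theorem 3. ∎

## 8. The correction term is necessary

Let $n\ge4$ be prime to 3. The closure of the braid $(\sigma_1\sigma_2^{-1})^n$ is a reduced alternating knot diagram. Both its state graphs are wheels with $n$ spokes.

Its blackboard 2-parallel is adequate and has the same $b_A$ and $b_B$ [DL, §2]. The parallel has $8n$ crossings and $v_A=v_B=2n+2$. It bounds an annulus. Therefore
$$T_K=2n,\qquad g=2n-1,\qquad C(K)=1.$$
So the term $2g$ in the lower bound of Theorem 1 cannot be replaced by $\lambda g$ with $\lambda<1$, whatever positive constant replaces $1/6$.

There are similar examples among knots. Replace two parallel vertical strands by the tangle sum of two vertical columns of $3$ and $-3$ crossings. The result is a knot diagram.

In each extreme state the two strands still pass through the tangle, and they lie on distinct circles. One column adds three edges between those circles, and the other adds a triangle. So the diagram is adequate and $T_K\ge2n$.

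The annulus becomes a surface made of two disks and three bands, so $C(K)\le3$. Thus $T_K$ alone gives no unbounded lower bound for the crosscap number of adequate knots.
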